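\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Rigidity of Analytic Fractal Functions and the Uniqueness of Fractal Continuation}
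\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnsley and Vince conjectured that the set of fractal continuations of an analytic fractal function does not depend on the iterated function system (IFS) that generates its graph. We prove that, for a real-valued function, this is true if and only if the function has only one continuation to the real line. Thus the conjecture holds for Weierstrass functions and fails for every affine fractal interpolation function that is not a polynomial. By establishing a weak separation theorem for analytic self-maps of the graph, we show that the continuations are nevertheless determined, with countably many exceptions, up to finitely many analytic changes of coordinates. They are determined exactly when only equally spaced knots are allowed.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A real analytic function on an interval determines its own continuation. Barnsley and Vince \cite{BV} carried this idea over to functions that may be nowhere differentiable. Suppose that the graph of a function is the attractor of an iterated function system (IFS) of analytic diffeomorphisms of the plane. Repeated application of the inverse maps then enlarges the graph. The result may depend on the order in which the inverses are applied, so that one obtains a set of \emph{fractal continuations}. Their union is the fast basin of the attractor \cite{BV2}.

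One graph is the attractor of many IFSs, and one would like to know whether the continuations belong to the function or to the IFS. It was conjectured in \cite{BV} that the set of continuations is independent of the IFS. This was proved there for planar systems with two maps, under further hypotheses which describe a generic situation. We know of no later progress.

We settle the conjecture. Theorem \ref{dichotomy} shows that it holds for a real-valued function exactly when the function has a single continuation to the real line. In particular it fails for all non-polynomial affine fractal interpolation functions, including the Takagi function. It can fail even for two systems with two maps each (Theorem \ref{golden}). We also prove a correct form of the conjecture. By Theorem \ref{finite}, the continuations produced by two systems with the same attractor agree, apart from countably many, up to finitely many analytic changes of coordinates. By Corollary \ref{cobham}, they agree exactly if both systems have equally spaced knots. These results need no genericity assumption and no restriction on the number of maps.

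The positive results rest on Theorem \ref{wsp}: finitely many analytic contractions that map a non-analytic fractal graph into itself always have the weak separation property of \cite{LN,Z}. For affine maps this is due to Chand and Tetenov \cite{CT}; see \cite{TC} for self-affine arcs. Affine maps form a finite-dimensional group, and analytic maps do not. We make up for this with a normal form for long compositions, in the spirit of \cite{GK}, and then magnify maps close to the identity by means of a contraction, an idea familiar from \cite{N}. As a by-product we obtain an analogue of the logarithmic commensurability theorem of Feng and Wang \cite{FW} for generating IFSs of Cantor sets.

\section{Analytic iterated function systems and fractal continuation}

Throughout, $I$ is a compact interval. Except in Section \ref{examples} we take $I=[0,1]$. Composition of maps is written as juxtaposition, and $\Pi_K$ denotes the space of real polynomials in $x$ of degree at most $K$.

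\begin{definition}
A \textbf{fibred map} is a real analytic diffeomorphism of $\R^2$ of the form
\[
w(x,y)=(L(x),F(x,y)),
\]
where the \textbf{base} $L$ is an increasing affine map. It is \textbf{admissible} if $L(I)\subsetneq I$ and $\sup_{I\times\R}|\partial_yF|<1$.
\end{definition}

The fibred maps form a group, and $\partial_yF$ never vanishes. Compositions of admissible maps are admissible.

\begin{definition}
Let $f:I\to\R$ be continuous, with graph $G$. An IFS $\cW=(\R^2;w_1,\dots,w_N)$ of admissible maps $w_n=(L_n,F_n)$ \textbf{generates} $f$ if the intervals $L_1(I),\dots,L_N(I)$ tile $I$ from left to right and $w_n(G)\subset G$ for all $n$. In this case $f$ is called an \textbf{analytic fractal function}. The endpoints of the intervals $L_n(I)$ are the \textbf{knots}.
\end{definition}

We recall the basic existence result \cite{B}. Suppose that the $w_n$ are admissible and the $L_n(I)$ tile $I$ from left to right. Suppose that $w_1$ and $w_N$ fix points $p_-$ and $p_+$ above the left and right endpoints of $I$, and that $w_n(p_+)=w_{n+1}(p_-)$ for $n<N$. Then $\cW$ generates exactly one function.

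In \cite{BV} the $F_n$ are also required to be Lipschitz in $x$ and contractive in $y$, uniformly on $\R^2$. Our proofs do not need this. The requirement is preserved under composition, and all counterexamples below satisfy it, except the one in Theorem \ref{golden}.

For a finite word $u=u_1\cdots u_k$ put $w_u=(L_u,F_u):=w_{u_1}\cdots w_{u_k}$. The empty word gives the identity. Let $a_u$ be the slope of $L_u$, let $I_u:=L_u(I)$, and let
\[
G^u:=w_u^{-1}(G).
\]
Then $w_u(G)$ is the part of $G$ above $I_u$. The set $G^u$ is the graph of a continuous function on $L_u^{-1}(I)\supset I$; we call this interval the domain of $G^u$. For all words $u,v$,
\begin{equation}\label{nest}
G^u\subset G^{vu}=w_u^{-1}(G^v).
\end{equation}

\begin{definition}
For a left-infinite word $\xi=\cdots\xi_2\xi_1$ put $\xi|k:=\xi_k\cdots\xi_1$. The graph $G^\xi:=\bigcup_kG^{\xi|k}$ is a \textbf{fractal continuation} of $f$. It is \textbf{complete} if its domain is $\R$. The set of complete continuations is denoted by $\cC(\cW)$.
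\end{definition}

Write $\overline n:=\cdots nnn$. The continuation $G^\xi$ is complete unless $\xi=\overline1z$ or $\xi=\overline Nz$ for a finite word $z$. In those cases its domain is a half-line, whose endpoint depends on the knots even when $f$ is a polynomial. We therefore state the conjecture for complete continuations, which only makes it harder to refute.

\medskip\noindent
\textbf{Conjecture} (Barnsley and Vince \cite{BV}). \emph{If $\cW$ and $\tW$ generate the same function, then $\cC(\cW)=\cC(\tW)$.}
\medskip

If $f$ is real analytic on $I$, then each $G^u$ is the graph of an analytic function. So the only complete continuation is the analytic one, whatever the IFS, as was observed in \cite{BV}. Otherwise we call $f$ \emph{non-analytic}. Such a function may still be several times differentiable.

\begin{lemma}\label{identity}
Let $f$ be a non-analytic function generated by $\cW$.
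\begin{itemize}
\item[(i)] $f$ is not analytic on any open subinterval of $I$.
\item[(ii)] Two fibred maps that have the same base and agree on $G$ are equal.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every open subinterval contains some $I_u$, and $f(x)$ is the second component of $w_u^{-1}(L_u(x),f(L_u(x)))$.

(ii) The difference $\Phi$ of the second components is analytic and vanishes on $G$. If all the derivatives $\partial_y^k\Phi$ vanish on $G$, then $\Phi=0$ on $I\times\R$, and hence on $\R^2$. Otherwise take the least $k\geq1$ for which $\partial_y^k\Phi$ does not vanish identically on $G$. The implicit function theorem, applied to $\partial_y^{k-1}\Phi$, shows that $f$ is analytic on some interval. This contradicts (i).
\end{proof}

\section{A normal form for compositions}\label{normal}

In this section and the next, $f$ is a non-analytic function with graph $G$. We fix a finite set $\cS$ of admissible maps, each of which maps $G$ into $G$, and we assume that $\cS$ contains an IFS that generates $f$. Words are formed from all the maps in $\cS$, so the intervals $I_u$ may overlap.

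Choose $R>\max|f|$ so large that each $w_n\in\cS$ maps the rectangle $D:=I\times[-R,R]$ into itself. Put $\lambda_u:=\partial_yF_u(0,0)$. The next lemma says that, after subtraction of a polynomial and vertical rescaling, all compositions lie in a normal family.

\begin{lemma}\label{nf}
There are an integer $K$, a constant $C$ and an open neighborhood $U\subset\C^2$ of $D$ with the following properties. Every $w_u$ extends to a holomorphic map of $U$ into $U$, and
\[
F_u(x,y)=P_u(x)+\lambda_u\Phi_u(x,y),
\]
where $P_u\in\Pi_K$, $|\Phi_u|\leq C$ on $U$, and $C^{-1}\leq\partial_y\Phi_u\leq C$ on $D$. Moreover, $a_u^{K+1}<|\partial_yF_u|$ on $D$ for every nonempty word $u$.
\end{lemma}

\begin{proof}
Give $\C^2$ the norm $\omega|x|+|y|$. Weighted taxi-cab metrics of this kind are a standard way of making an interpolation IFS contractive \cite{BV,BM}. The derivative of $w_n$ has norm at most
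\[
\max\{a_n+|\partial_xF_n|/\omega,\ |\partial_yF_n|\},
\]
which is less than $1$ on $D$ if $\omega$ is large. Put
\[
U_r:=\{z\in\C^2:\dist(z,D)<r\},\qquad V_r:=\{x\in\C:\omega\dist(x,I)<r\}.
\]
These sets are convex, $V_r$ is the projection of $U_r$, and $V_r\times\{0\}\subset U_r$. There are $r,b>0$ and $\kappa<1$ such that each $w_n$ is holomorphic near $\overline{U_{2r}}$, is a $\kappa$-contraction on $U_{2r}$, and satisfies $|\partial_yF_n|\geq b$ there. Since $w_n(D)\subset D$, each $w_n$ maps $U_{2r}$ and $U:=U_r$ into themselves. Choose $K$ with $a^{K+1}<b$, where $a:=\max_na_n$. This gives the last assertion of the lemma. The constants $C_i$ below do not depend on $u=u_1\cdots u_k$.

We have $\partial_yF_u=\prod_j(\partial_yF_{u_j})\circ w_{u_{j+1}\cdots u_k}$. Each function $\log|\partial_yF_n|$ is Lipschitz on $U_{2r}$, and the diameter of $w_v(U_{2r})$ decays exponentially with the length of $v$. Hence
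\begin{equation}\label{distortion}
C_1^{-1}\leq|\partial_yF_u/\lambda_u|\leq C_1\quad\text{on }U_{2r}.
\end{equation}
On the connected set $D$ the quotient $\partial_yF_u/\lambda_u$ is positive. By convexity,
\begin{equation}\label{vertical}
|F_u(x,y)-F_u(x,0)|\leq C_2|\lambda_u|\quad\text{for }(x,y)\in U_{2r}.
\end{equation}

For $1\leq j\leq k$ put $v_j:=u_1\cdots u_{j-1}$ and
\[
E_j(x):=F_{v_j}(w_{u_j}(x,0))-F_{v_j}(L_{u_j}(x),0),\qquad x\in V_{2r}.
\]
Telescoping gives
\[
F_u(x,0)=\sum_{j=1}^kE_j\bigl(L_{u_{j+1}\cdots u_k}(x)\bigr).
\]
By \eqref{vertical}, $|E_j|\leq C_2|\lambda_{v_j}|$. By \eqref{distortion} and the chain rule, $|\lambda_u|\geq C_1^{-1}|\lambda_{v_j}|\,b^{k-j+1}$. Since the $L_n$ map $V_r$ into itself, Cauchy's estimates yield
\[
|\partial_x^{K+1}F_u(x,0)|\leq C_3|\lambda_u|\sum_{j=1}^k\bigl(a^{K+1}/b\bigr)^{k-j}\leq C_4|\lambda_u|,\qquad x\in V_r.
\]
Let $P_u$ be the Taylor polynomial of degree $K$ of $F_u(\cdot,0)$ at $0$. Then $|F_u(x,0)-P_u(x)|\leq C_5|\lambda_u|$ on $V_r$. Together with \eqref{distortion} and \eqref{vertical}, this proves the lemma.
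\end{proof}

For the powers of a single word we can pass to a limit and obtain a coordinate of Poincar\'e--Dulac type.

\begin{lemma}\label{linear}
Let $u$ be a nonempty word, let $p$ be the fixed point of $L_u$, and put $a:=a_u$ and $\lambda:=\partial_yF_u(p,f(p))$. There is a real analytic function $Y$ near $D$, with $\partial_yY>0$ on $D$, such that $\varphi(x):=Y(x,f(x))$ satisfies
\begin{equation}\label{scaling}
\varphi(L_u^n(x))=\lambda^n\bigl(\varphi(x)+nM(x)\bigr),\qquad x\in I,\ n\geq0,
\end{equation}
for some $M\in\Pi_K$. Moreover, $\varphi(p)=0$.
\end{lemma}

\begin{proof}
Put $\Psi_n:=(F_{u^n}-P_{u^n})/\lambda^n$. Since $w_u$ fixes $(p,f(p))$, we have
\[
\lambda^n/\lambda_{u^n}=\partial_y\Phi_{u^n}(p,f(p))\in[C^{-1},C].
\]
So $|\Psi_n|\leq C^2$ on $U$ and $\partial_y\Psi_n\geq C^{-2}$ on $D$. From $F_{u^n}\circ w_u=F_{u^{n+1}}$ we get $\Psi_n\circ w_u-\lambda\Psi_{n+1}\in\Pi_K$. Hence the averages $Y_n:=(\Psi_1+\dots+\Psi_n)/n$ satisfy
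\[
Y_n\circ w_u-\lambda Y_n\in\Pi_K+\lambda(\Psi_{n+1}-\Psi_1)/n.
\]
By Montel's theorem a subsequence converges to a holomorphic function $Y$ with $\partial_yY>0$ on $D$ and $Y\circ w_u-\lambda Y\in\Pi_K$.

Adding $(x-p)^i$ to $Y$ adds $(a^i-\lambda)(x-p)^i$ to this polynomial. We may therefore assume that the polynomial is $\lambda M$, where either $M=0$, or $M$ is a multiple of $(x-p)^m$ and $\lambda=a^m$. In the second case $m\geq1$, because $|\lambda|<1$. In both cases $M(p)=0$ and $M\circ L_u=\lambda M$. Now $\varphi\circ L_u=\lambda(\varphi+M)$, and both assertions follow.
\end{proof}

\section{Weak separation}

We first show that $G$ cannot be moved along itself by maps close to the identity.

\begin{lemma}\label{discrete}
Let $\Omega\subset\R^2$ be an open set that meets $G$. Let
\[
g_j(x,y)=(\ell_j(x),H_j(x,y))
\]
be smooth maps on $\Omega$, with $\ell_j$ affine and $g_j(G\cap\Omega)\subset G$. If $g_j$ converges to the identity, uniformly together with all derivatives, then $\ell_j$ is the identity for all large $j$.
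\end{lemma}

\begin{proof}
Suppose not. The fixed points of the maps $L_u$ are dense in $I$, and an affine map other than the identity fixes at most one point. After passing to a subsequence, we may therefore choose a nonempty word $u$ whose fixed point $p$ is interior to $I$, satisfies $(p,f(p))\in\Omega$, and is moved by every $\ell_j$. Translate the $x$-axis so that $p=0$. Then
\[
\ell_j(x)=\alpha_jx+t_j,\qquad\alpha_j\to1,\quad t_j\to0,\quad t_j\neq0.
\]

Take $a,\lambda,Y,\varphi$ from Lemma \ref{linear}, and use $(x,\eta)=(x,Y(x,y))$ as coordinates near $(0,f(0))$. In these coordinates $G$ is the graph of $\varphi$, and the $g_j$ still converge to the identity with all derivatives near the origin. We keep the name $H_j$ for their second components. There is a $\delta>0$ with $[-3\delta,3\delta]\subset I$ such that, for large $j$,
\begin{equation}\label{symmetry}
\varphi(\alpha_jx+t_j)=H_j(x,\varphi(x)),\qquad|x|\leq\delta.
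\end{equation}
By Taylor's theorem, uniformly in $j$,
\[
H_j(x,\eta)=Q_j(x)+\gamma_j\eta+O\bigl(|x|^{K+1}+|x\eta|+\eta^2\bigr),
\]
where $Q_j\in\Pi_K$ and $\gamma_j\to1$.

Fix $\varepsilon\in(0,\delta)$. Choose $n=n_j$ so that $\tau_j:=a^{-n}t_j$ satisfies $a\varepsilon<|\tau_j|\leq\varepsilon$. Then $n_j\to\infty$. Replace $x$ by $a^nx$ in \eqref{symmetry}, apply \eqref{scaling} on both sides, and divide by $\lambda^n$. Since $\varphi(a^nx)=O(n|\lambda|^n)$, we find that on $[-\delta,\delta]$ the function $\varphi(\alpha_jx+\tau_j)-\gamma_j\varphi(x)$ differs from an element of $\Pi_K$ by
\[
O\bigl((a^{K+1}/|\lambda|)^n+na^n+n^2|\lambda|^n\bigr).
\]
This tends to $0$, because $a^{K+1}<|\lambda|<1$. Along a subsequence, $\tau_j\to\tau$ with $0<|\tau|\leq\varepsilon$. As $\Pi_K$ is closed under uniform convergence, the difference $\Delta_\tau\varphi(x):=\varphi(x+\tau)-\varphi(x)$ agrees on $[-\delta,\delta]$ with an element of $\Pi_K$.

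Since $\varepsilon$ was arbitrary, $\Delta_\tau^{K+2}\varphi=0$ on $(-\delta/2,\delta/2)$ for arbitrarily small $\tau\neq0$. Divide by $\tau^{K+2}$ and let $\tau\to0$. It follows that $\varphi^{(K+2)}=0$ there in the sense of distributions. So $Y(x,f(x))$ is a polynomial near $0$. By the implicit function theorem $f$ is analytic near $0$, contrary to Lemma \ref{identity}.
\end{proof}

\begin{theorem}\label{wsp}
Let $f$ and $\cS$ be as in Section \ref{normal}. For every $c>0$ the set
\[
\cN_c:=\{w_u^{-1}w_v:\ I_v\subset I_u,\ a_v\geq c\,a_u\}
\]
is finite.
\end{theorem}

\begin{proof}
Each element of $\cN_c$ maps $G$ into $G$. By Lemma \ref{identity} it is determined by its base. Suppose then that there are elements $w_{u_j}^{-1}w_{v_j}$ of $\cN_c$ with pairwise distinct bases $\ell_j$. For $x\in I$ we have
\[
F_{u_j}(\ell_j(x),f(\ell_j(x)))=f(L_{v_j}(x))=F_{v_j}(x,f(x)).
\]
By Lemma \ref{nf} this reads
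\begin{equation}\label{relation}
\Phi_{u_j}(\ell_j(x),f(\ell_j(x)))=\mu_j\Phi_{v_j}(x,f(x))+Q_j(x),\qquad x\in I,
\end{equation}
where $\mu_j:=\lambda_{v_j}/\lambda_{u_j}$ and $Q_j\in\Pi_K$.

Pass to a subsequence along which $\ell_j\to\ell$, and $\Phi_{u_j}\to\Phi$ and $\Phi_{v_j}\to\Phi^*$ locally uniformly on $U$. The slope of $\ell$ is at least $c$, and $\partial_y\Phi,\partial_y\Phi^*\geq C^{-1}$ on $D$. By Lemma \ref{identity} and the implicit function theorem, neither $\Phi(\ell(x),f(\ell(x)))$ nor $\Phi^*(x,f(x))$ is a polynomial on $I$. In view of \eqref{relation}, the first fact rules out $\mu_j\to0$ and the second rules out $|\mu_j|\to\infty$, along any subsequence. So we may assume that $\mu_j\to\mu\neq0$. Then \eqref{relation} shows that $Q_j$ converges in $\Pi_K$.

Define
\[
\Theta_j(x,y):=(x,\Phi_{u_j}(x,y)),\qquad\Lambda_j(x,y):=(\ell_j(x),\mu_j\Phi_{v_j}(x,y)+Q_j(x)).
\]
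These maps converge on $D$, with all derivatives, to maps $\Theta$ and $\Lambda$. All of them are diffeomorphisms of the interior of $D$ onto open sets. By \eqref{relation},
\[
\Lambda_j(x,f(x))=\Theta_j(\ell_j(x),f(\ell_j(x))),
\]
and the same holds for $\Lambda,\Theta,\ell$. Hence, for large $j$, the maps $g_j:=\Lambda^{-1}\Theta\,\Theta_j^{-1}\Lambda_j$ are defined on a fixed neighborhood $\Omega$ of $(\frac12,f(\frac12))$. They send $G\cap\Omega$ into $G$ and converge to the identity with all derivatives. Their first components are $\ell^{-1}\ell_j$. Lemma \ref{discrete} gives $\ell_j=\ell$ for all large $j$, a contradiction.
\end{proof}

\section{Two systems with the same attractor}

Let $\cW$ and $\tW$ generate the same non-analytic function $f$. Objects belonging to $\tW$ carry a tilde. We apply Theorem \ref{wsp} to the set $\cS$ of all maps of both systems. Let $a_*$ be the least of the slopes $a_n$ of $\cW$.

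\begin{theorem}\label{finite}
There is a finite set $\cH$ of fibred maps with the following properties.
\begin{itemize}
\item[(i)] For every word $u$ of $\tW$ there are $h\in\cH$ and a word $v$ of $\cW$ such that $\tG^u=h(G^v)$.
\item[(ii)] All but countably many $\Gamma\in\cC(\tW)$ have the form $h(\Gamma')$ with $h\in\cH$ and $\Gamma'\in\cC(\cW)$. Every other $\Gamma\in\cC(\tW)$ is a union $h_1(G^{\overline N})\cup h_2(G^{\overline1})$ of two graphs over half-lines, where $h_1$ and $h_2$ belong to the group generated by $\cS$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $c:=a_*/2$ and $\cH:=\cN_c$.

(i) Take an address in $\cW$ of the midpoint of $\tI_u$, and let $v$ be its shortest prefix with $a_v\leq\ta_u/2$. Then $I_v\subset\tI_u$ and $a_v\geq c\,\ta_u$. So $h:=\tw_u^{-1}w_v$ belongs to $\cH$, and $h(G^v)=\tw_u^{-1}(G)=\tG^u$.

(ii) Let $\Gamma=\tG^\eta$ be complete, and let $v_k$ be the word chosen in (i) for $u=\eta|k$. The lengths of the $v_k$ tend to infinity. Along a subsequence, $\tw_{\eta|k}^{-1}w_{v_k}$ is a fixed map $h\in\cH$, and the suffixes of the $v_k$ stabilize to a left-infinite word $\xi$. For each $i$ and all large $k$ in this subsequence,
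\[
h(G^{\xi|i})\subset h(G^{v_k})=\tG^{\eta|k}\subset\Gamma.
\]
Thus $h(G^\xi)\subset\Gamma$, with equality if $G^\xi$ is complete.

Otherwise we may assume by symmetry that $\xi=\overline1z$. With $h_2:=hw_z^{-1}$, the graph $h_2(G^{\overline1})$ is the part of $\Gamma$ above a half-line $[e,\infty)$. The domains of the graphs $h(G^{v_k})$ exhaust $\R$, so for large $k$ the word $v_k$ is not of the form $1^jz$. Hence
\[
v_k=t_kn_k1^{j_k}z,
\]
with a word $t_k$, a letter $n_k>1$, and $j_k\to\infty$. Let $n_k'$ be the letter $n_k-1$. The point $\tL_{\eta|k}(e)=L_{t_kn_k}(0)$ is the right endpoint of $I_{t_kn_k'N^i}$ for every $i\geq0$. Since $j_k\to\infty$, we have $a_{t_kn_k'}/\ta_{\eta|k}\to\infty$. So we can choose $i_k\to\infty$ such that the words $y_k:=t_kn_k'N^{i_k}$ satisfy
\[
a_*\,\ta_{\eta|k}\leq a_{y_k}\leq\ta_{\eta|k}.
\]

Fix $r$ such that the domain of $\tG^{\eta|r}$ contains $[e-1,e]$, and put $u_k:=\eta_k\cdots\eta_{r+1}$. Then
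\[
I_{y_k}\subset\tL_{\eta|k}([e-1,e])\subset\tI_{u_k},\qquad a_{y_k}\geq a_*\,\ta_{\eta|r}\,\ta_{u_k}.
\]
By Theorem \ref{wsp}, the maps $\tw_{\eta|k}^{-1}w_{y_k}=\tw_{\eta|r}^{-1}\,\tw_{u_k}^{-1}w_{y_k}$ are equal to a fixed map $h_1$ along a further subsequence. As before,
\[
h_1(G^{N^{i_k}})\subset h_1(G^{y_k})=\tG^{\eta|k}\subset\Gamma.
\]
So $h_1(G^{\overline N})$ is the part of $\Gamma$ above $(-\infty,e]$. Finally, the group generated by $\cS$ is countable.
\end{proof}

\begin{theorem}\label{commensurable}
For every nonempty word $z$ of $\tW$ there are an integer $d\geq1$ and words $v,v'$ of $\cW$ such that
\[
\tw_z^{\,d}=w_vw_{v'}w_v^{-1}.
\]
\end{theorem}

\begin{proof}
Let $p$ be the fixed point of $\tL_z$, and let $\delta$ be the least positive element of $\{p,1-p\}$. Then $\tI_{z^k}$ contains every point of $I$ within distance $\delta\,\ta_z^{\,k}$ of $p$. Fix an address of $p$ in $\cW$, and let $v_k$ be its shortest prefix with $a_{v_k}\leq\delta\,\ta_z^{\,k}$. Then $\tw_z^{-k}w_{v_k}\in\cN_{a_*\delta}$ for all $k\geq1$. By Theorem \ref{wsp} there are $k<k'$ with
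\[
\tw_z^{-k}w_{v_k}=\tw_z^{-k'}w_{v_{k'}}.
\]
Write $v_{k'}=v_kv'$, and take $v:=v_k$ and $d:=k'-k$.
\end{proof}

The second assertion of the following corollary is a statement of the type of Cobham's theorem \cite{Co}.

\begin{corollary}\label{cobham}
Let $\cW$ and $\tW$ have equally spaced knots and generate the same function $f$. Then $\cC(\cW)=\cC(\tW)$. If $\log N/\log\tN$ is irrational, then $f$ is analytic.
\end{corollary}

\begin{proof}
Suppose that $f$ is non-analytic. Comparing slopes in Theorem \ref{commensurable}, we get $\tN^d=N^k$ for some $d,k\geq1$. The $d$-fold compositions of maps in $\tW$ then have the same bases as the $k$-fold compositions of maps in $\cW$. By Lemma \ref{identity} they are the same maps. Replacing an IFS by the system of all its compositions of a fixed length does not change its continuations.
\end{proof}

\section{The functions for which the conjecture holds}

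Let $\cW$ generate $f$. Suppose that $Z$ is a finite set of nonempty words such that every right-infinite word has exactly one prefix in $Z$. The maps $w_u$, $u\in Z$, in lexicographic order, form an IFS $\cW_Z$ that also generates $f$. We call it a \emph{refinement} of $\cW$. Its continuations are the graphs $G^\xi$ for which $\xi$ is a left-infinite concatenation of words in $Z$.

\begin{theorem}\label{dichotomy}
Let $\cW$ generate $f$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $\cC(\tW)=\cC(\cW)$ for every IFS $\tW$ that generates $f$.
\item[(b)] $\cC(\tW)=\cC(\cW)$ for every refinement $\tW$ of $\cW$.
\item[(c)] $\cC(\cW)$ has only one element.
\end{itemize}
If they fail, then $\cC(\cW)$ is uncountable, and each of its elements, with countably many exceptions, is missing from $\cC(\tW)$ for some refinement $\tW$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

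Assume (c), and let $\cC(\cW)=\{\Gamma\}$. For analytic $f$ we already know (a), so let $f$ be non-analytic. Since $w_n^{-1}(G^\xi)=G^{\xi n}$, each $w_n$ preserves $\Gamma$. Let $\tW$ generate $f$, and let $z$ be a word of $\tW$ for which the fixed point of $\tL_z$ is interior to $I$. By Theorem \ref{commensurable}, some power $\tw_z^{\,d}$ preserves $\Gamma$. Hence $\Gamma$ contains the increasing union
\[
\bigcup_k\tw_z^{-dk}(G)=\bigcup_k\tw_z^{-k}(G).
\]
This union is a graph over $\R$, so it equals $\Gamma$. It follows that $\tw_z$ itself preserves $\Gamma$. Apply this to $z=1\tN$ and to $z=1\tN n$. We conclude that every $\tw_n$ preserves $\Gamma$. So all the graphs $\tG^u$ lie in $\Gamma$, and (a) holds.

Now assume that (c) fails. We prove the last assertion of the theorem, which shows that (b) fails. Say that two graphs \emph{conflict} if their union is not a graph. There are words $z,z'$ such that $G^z$ and $G^{z'}$ conflict. By \eqref{nest}, $G^{zu}$ and $G^{z'u}$ conflict for every word $u$. Therefore the words
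\[
\cdots z_3\,1N\,z_2\,1N\,z_1,\qquad z_i\in\{z,z'\},
\]
give uncountably many different complete continuations.

Call $\Gamma\in\cC(\cW)$ \emph{special} if $\Gamma=\bigcup_{i\geq0}G^{uv^i}$ for some finite words $u,v$. There are only countably many special continuations. Let $\Gamma\in\cC(\cW)$ be one that is not special, and call a word $u$ \emph{compatible} if $G^u\subset\Gamma$.

\medskip\noindent
\textbf{Claim 1.} Only finitely many of the words $n1^j$ with $n\neq1$, and $nN^j$ with $n\neq N$, are compatible.

Suppose, for instance, that $n\neq1$ and that $n1^j$ is compatible for infinitely many $j$. Let $j_0$ and $j_0+d$ be two such values, with $d\geq1$. The domain of $G^{n1^{j_0}}$ contains the fixed point $0$ of $L_1$, so it lies in the domain of $G^{n1^{j_0+d}}$. Both graphs lie in $\Gamma$, so the first is contained in the second. Applying powers of $w_1^{-1}$, we get
\[
G^{n1^j}\subset G^{n1^{j+d}}\quad\text{for all }j\geq j_0.
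\]
Some progression $j_1,j_1+d,j_1+2d,\dots$ with $j_1\geq j_0$ contains infinitely many compatible values. Hence $\bigcup_iG^{n1^{j_1+id}}\subset\Gamma$. This union has domain $\R$, because $0$ is interior to the domain of $G^n$. So $\Gamma$ is special, a contradiction.

\medskip\noindent
\textbf{Claim 2.} Every right-infinite word other than $111\cdots$ and $NNN\cdots$ has an incompatible prefix.

Such a word is an address of a point $x\in(0,1)$. Let $u_k$ be its prefix of length $k$, and suppose that all the $u_k$ are compatible. The domain of $G^{u_k}$ contains an interval of radius $\min\{x,1-x\}/a_{u_k}$ centered at a point of $I$. So it contains any given compact set once $k$ is large. Let $n$ be a letter that occurs infinitely often in the word. For infinitely many $k$, both $G^{u_k}$ and $w_n^{-1}(G^{u_k})=G^{u_{k+1}}$ lie in $\Gamma$. Therefore $w_n^{-1}(\Gamma)\subset\Gamma$. Fix $k$ such that $I$ is interior to the domain of $G^{u_k}$. The graphs $G^{u_kn^i}=w_n^{-i}(G^{u_k})$ lie in $\Gamma$, and their domains exhaust $\R$. So $\Gamma$ is special, again a contradiction.

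\medskip
By Claim 1 we can choose $k\geq1$ such that none of the words in that claim with $j\geq k$ is compatible. Consider all words that are incompatible or equal to $1^k$ or $N^k$. Let $Z$ consist of those among them that have no proper prefix of the same kind. By Claim 2, every right-infinite word has exactly one prefix in $Z$. By compactness, $Z$ is finite.

Suppose that $\Gamma=G^\xi$, where $\xi$ is a concatenation of words in $Z$. Every suffix of $\xi$ is compatible, so the last of these words is $1^k$ or $N^k$. Since $\Gamma$ is complete, $\xi$ is neither $\overline1$ nor $\overline N$. Hence $\xi$ has a suffix $n1^j$ with $n\neq1$, or $nN^j$ with $n\neq N$, where $j\geq k$. This contradicts the choice of $k$. Thus $\Gamma\notin\cC(\cW_Z)$.
\end{proof}

\begin{corollary}\label{affine}
Let $f$ be generated by an IFS $\cW$ of affine maps. Unless $f$ is a polynomial of degree at most two, there is an affine IFS $\tW$ that generates $f$ and satisfies $\cC(\tW)\neq\cC(\cW)$.
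\end{corollary}

\begin{proof}
Refinements of $\cW$ are affine. So suppose that $\cC(\cW)$ consists of the graph of a single function $g:\R\to\R$. This graph is preserved by all the $w_n$. The commutator of $w_1$ and $w_N$ has the form $(x+t,y+Q(x))$ with $Q\in\Pi_1$. Here $t\neq0$, because $L_1$ and $L_N$ have different fixed points. Conjugation by $w_1^k$ gives a map of the same form with translation $\tau=a_1^kt$. Hence $\Delta_\tau^3g=0$ for arbitrarily small $\tau\neq0$, and so $g\in\Pi_2$.
\end{proof}

\begin{example}
The maps $(\frac x2,\frac{x+y}2)$ and $(\frac{x+1}2,\frac{1-x+y}2)$ generate the Takagi function, so the conjecture fails for this function. On the other hand, let $\psi$ be real analytic with period $1$, and let $0<|\lambda|<1$. The maps
\[
w_n(x,y)=\Bigl(\frac{x+n-1}N,\ \lambda y+\psi\Bigl(\frac{x+n-1}N\Bigr)\Bigr),\qquad n=1,\dots,N,
\]
preserve the graph over $\R$ of the Weierstrass function $\sum_{k\geq0}\lambda^k\psi(N^kx)$. By Theorem \ref{dichotomy}, every IFS that generates the restriction of this function to $I$ has this graph as its only complete continuation.
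\end{example}

\section{Counterexamples that are not refinements}\label{examples}

A refinement can only lose continuations. We now show that a change of IFS can also create new ones, so that the changes of coordinates in Theorem \ref{finite} cannot be avoided. The first example is affine.

\begin{example}
Let $I:=[0,2]$, $0<\lambda<1$, $\psi(x):=\dist(x,\Z)$ and
\[
T(x):=\sum_{k\geq0}\lambda^k\psi(8^kx).
\]
For $j=1$ and for $j=0,2,\dots,14$ put $\ell_j(x):=(x+j)/8$. On $\ell_j(I)$ the function $\psi$ agrees with an affine function $\psi_j$. The affine maps
\[
s_j(x,y):=(\ell_j(x),\lambda y+\psi_j(\ell_j(x)))
\]
send the graph of $T|_I$ into itself. Let $\cW$ consist of the $s_j$ with even $j$. Obtain $\tW$ from $\cW$ by replacing $s_0$ and $s_2$ with the maps
\[
s_0s_j\ \ (j=0,2,4,6),\qquad s_1,\qquad s_2s_j\ \ (j=8,10,12,14).
\]
Both systems generate $T|_I$. The map $s_j^{-1}$ sends the graph of $T+g$ to the graph of $T+\lambda^{-1}(g+\psi-\psi_j)\circ\ell_j$. By induction, every continuation with respect to $\cW$ differs from $T$ by a piecewise affine function whose corners are at even integers. For a continuation with respect to $\tW$ whose word ends with $s_1$, the difference has a corner at $x=3$. Hence $\cC(\tW)\not\subset\cC(\cW)$.
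\end{example}

The second example has the least possible number of maps. It is a lift to the plane of the familiar identity $100=011$ for expansions in the golden base. Its maps are quadratic in $x$, so they satisfy the Lipschitz condition of \cite{BV} only on bounded vertical strips.

\begin{theorem}\label{golden}
Let $\beta:=(\sqrt5-1)/2$, $I:=[-1,1]$, and
\begin{align*}
A(x,y)&:=(\beta x-\beta^2,\ -\beta y+x^2-\beta^2),\\
B(x,y)&:=(\beta x+\beta^2,\ -\beta y-x^2+\beta^2).
\end{align*}
The systems $\cW:=(\R^2;A,B^2)$ and $\tW:=(\R^2;A^2,B)$ generate the same function. Neither of $\cC(\cW)$ and $\cC(\tW)$ contains the other, and the unions of the continuations of the two systems are different.
\end{theorem}

\begin{proof}
With $J(x,y):=(-x,-y)$ we have $B=JAJ$. Using $\beta^2+\beta=1$, one computes
\[
B^2(x,y)=(\beta^2x+\beta,\ \beta^2y+\beta^3(x^2-2x)),\qquad AB^2(x,y)=(\beta^3x,\ 2\beta^2x-\beta^3y).
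\]
The last map commutes with $J$, and therefore
\begin{equation}\label{goldenrel}
AB^2=BA^2.
\end{equation}
The fixed points of $A$ and $B$ are $p_-=(-1,\beta^2)$ and $p_+=(1,-\beta^2)$, and
\[
A(p_+)=(\beta^3,\beta+\beta^3)=B^2(p_-).
\]
So $\cW$ generates a function $f$. Its graph satisfies $G=A^2(G)\cup AB^2(G)\cup B^2(G)$. Apply $B$ and use \eqref{goldenrel} to get
\[
B(G)=AB^2(G)\cup B^2A^2(G)\cup B^3(G)\subset G\cup B^2(B(G)).
\]
By iteration, $B(G)\subset G\cup B^{2k}(B(G))$ for all $k$. The sets $B^{2k}(B(G))$ shrink to the point $p_+\in G$, so $B(G)\subset G$. The bases of $A^2$ and $B$ map $I$ onto $[-1,-\beta^3]$ and $[-\beta^3,1]$. Hence $\tW$ also generates $f$. Conjugation by $J$ exchanges the two systems, so $J(G)=G$, and $J$ exchanges $\cC(\cW)$ and $\cC(\tW)$.

Put $h:=A^{-1}B^2$. Explicitly,
\[
h(x,y)=(\beta x+1+\beta,\ -\beta y+\beta^3x^2+4x+3+\beta),
\]
so $h(G)$ is a graph over $[1,1+2\beta]$. By \eqref{goldenrel},
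\[
AB^2h=BA^2h=BAB^2=B^2A^2,
\]
that is, $B^2h=hA^2$. Every continuation with respect to $\cW$ that extends to the right of $x=1$ has a word ending with $A(B^2)^k$ for some $k\geq0$. It therefore contains
\[
B^{-2k}A^{-1}(G)\supset B^{-2k}h(G)=hA^{-2k}(G)\supset h(G).
\]
So above $(1,1+2\beta]$ all continuations with respect to $\cW$ lie on $h(G)$.

On the other hand, a continuation with respect to $\tW$ whose word ends with $(A^2)B$ contains
\[
B^{-1}A^{-2}(G)\supset B^{-1}A^{-1}(G)\supset B^{-1}h(G)\supset B^{-1}hA(G).
\]
The maps $Bh$ and $hA$ both have base $\beta^2x+1+\beta^2$. Their second components have the form $\beta^2y+Q(x)$ with $Q\in\Pi_2$. The coefficient of $x$ in $Q$ is $-4\beta-2<0$ for $Bh$, and $4\beta-2\beta^6>0$ for $hA$. Thus $B^{-1}hA(G)$ and $h(G)$ are different continuous graphs over $[1,1+2\beta]$. It follows that $\cC(\tW)\not\subset\cC(\cW)$ and that the two unions differ. Applying $J$ gives $\cC(\cW)\not\subset\cC(\tW)$.
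\end{proof}

\begin{remark}
Fractal continuation is defined in \cite{BV} for vector-valued functions as well. In Theorem \ref{dichotomy}, the proof that (b) implies (c) uses only that the $w_n$ are homeomorphisms with affine bases, so it applies in that setting without change. The positive results use the distortion estimate \eqref{distortion}, which requires a one-dimensional fibre. We do not know whether they extend to vector-valued functions.
\end{remark}

\end{document}
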